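\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ra}{\rightarrow}
\newcommand{\ew}{\lambda}
\newcommand{\hk}{\widehat K}
\newcommand{\cd}{\mathcal D}
\newcommand{\cg}{\mathcal G}
\newcommand{\anc}{{\vdash}}
\newcommand{\lt}[2]{\langle #1,#2\rangle}
\newcommand{\step}[1]{\smallskip\noindent{\em #1}\par\nopagebreak}

\begin{document}

\title[Embeddings and complexity of complete rewriting systems]
{Embeddings and complexity of groups with finite complete rewriting systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A finite complete rewriting system solves the word problem of a group by
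local substitutions performed in any order. For monoids, Bauer and Otto
showed in 1984 that the word problems solved in this way can be arbitrarily
hard. For groups it has been asked whether even a nonelementary Dehn
function can occur. We show that every HNN extension of a finitely generated
free group, along a computable isomorphism between recursive subgroups of
any rank, embeds in a group with a finite complete rewriting system.
It follows that a finitely generated group $F/N$ has solvable word problem
if and only if the double $F*_NF$ embeds in a group with such a system.
It also follows that every decidable language reduces in linear time to the
word problem of such a group, so that no computable function bounds their
Dehn functions.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A finite complete rewriting system for a group is a finite list of
substitutions which, applied to subwords in any order, turn every word into
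a normal form. These systems and automatic structures are the two models for
the autostackable structures of Brittenham, Hermiller and Holt~\cite{BHH},
in which the choice of substitution may depend on the prefix already read.
Having to work in every context has strong homological consequences. A group
with a finite complete rewriting system has type
$FP_\infty$~\cite{Anick,Squier,Kobayashi}, whereas Brittenham, Hermiller and
Johnson~\cite{BHJ} found an autostackable group that is not of type $FP_3$.
This paper asks whether the same requirement also limits the computations
that a group can carry out.

For monoids it does not. Bauer and Otto~\cite{BO} showed that word problems
of finite complete rewriting systems can be arbitrarily complex. In a group,
however, every letter of a simulated machine is invertible. The rules must
then give meaning to words containing several heads, inverse heads, and
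fragments of computations, and they must terminate on all of these. The
groups of Boone~\cite{Boone} and Higman~\cite{Higman}, and Clapham's
refinement~\cite{Clapham} preserving solvability of the word problem, do not
come with such rules. Finite complete rewriting systems are known for the
iterated Baumslag--Solitar groups~\cite{HM}. Hermiller and
Mart\'inez-P\'erez~\cite{HMP} constructed algorithmically stackable groups
with Dehn functions in every level of the Grzegorczyk hierarchy, and an
autostackable group with nonelementary Dehn function. They left open whether
any group with nonelementary Dehn function has a finite complete rewriting
system. More recently, Gray and Linton~\cite{GL} showed that every HNN
extension of a finitely generated free group over finitely generated
subgroups has one.

Call a subgroup of a finitely generated free group {\em recursive} if
membership in it is decidable; it need not be finitely generated. Our main
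result is an embedding theorem for HNN extensions over such subgroups.

\smallskip
\noindent{\bf Theorem~\ref{thm:main}.} {\em Let $F$ be a finitely generated
free group, and let $\varphi:A\ra B$ be a computable isomorphism between
recursive subgroups of $F$. Then the HNN extension $F*_\varphi$ embeds in a
torsion-free group with a finite complete rewriting system.}
\smallskip

The same then holds for all effectively given graphs of free groups, finite
or infinite (Corollary~\ref{cor:graphs}). Taking doubles characterizes
solvability of the word problem, for all finitely generated groups, in terms
of finite complete rewriting systems.

\smallskip
\noindent{\bf Corollary~\ref{cor:double}.} {\em Let $G=F/N$ with $F$ free of
finite rank. Then $G$ has solvable word problem if and only if $F*_NF$
embeds in a group with a finite complete rewriting system.}
\smallskip

We also obtain the analog for groups of the theorem of Bauer and Otto, and a
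positive answer to the question above from~\cite{HMP}.

\smallskip
\noindent{\bf Corollary~\ref{cor:hard}.} {\em Every decidable language
reduces in linear time to the word problem of a group with a finite complete
rewriting system. No computable function bounds the Dehn functions of all
such groups, and no finitely generated group with solvable word problem
contains all of them.}
\smallskip

We do not settle whether the group $G$ of Corollary~\ref{cor:double} itself
always embeds in a group with a finite complete rewriting system; see
Remark~\ref{rem:open}.

Section~\ref{sec:notation} fixes notation and recalls how rewriting systems
for cosets give rewriting systems for HNN extensions.

In Section~\ref{sec:machine} we attach a group and a free subgroup to a kind
of arithmetic machine. The group is a variation on those of Aanderaa and
Cohen~\cite{AC}, with a centralizing stable letter as in~\cite{Boone}. The
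new ingredient is Theorem~\ref{thm:machine}, which gives a finite complete
rewriting system for the cosets of the subgroup whenever the machine halts
from all configurations.

In Section~\ref{sec:embed} we program these machines to carry out any
computable action of a free group, using Bennett's method of computing and
uncomputing~\cite{Bennett}, and we deduce the results above.

\section{Notation and background}\label{sec:notation}

We write $\ew$ for the empty word and $\N$ for the nonnegative integers. For
Britton's lemma and the normal form theorem for HNN extensions,
see~\cite[Chapter~IV]{LS}.

\subsection{Rewriting systems}

Let $X$ be a finite alphabet in which each letter has a {\em value} in a
group $G$. The value of a word is the product of the values of its letters.
A {\em rule} $u\ra v$ is a pair of words with the same value and $u\ne\ew$,
and it allows the rewritings $xuy\ra xvy$. A finite set of rules is a {\em
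finite complete rewriting system for $G$} if it is {\em terminating} (there
is no infinite chain of rewritings) and each $g\in G$ is the value of
exactly one irreducible word. We denote that word by $[g]$. By Newman's
lemma, a terminating system is confluent as soon as the two rewritings of
each overlap of left sides have a common descendant.

The {\em standard system} for a free abelian group with basis $a,b$ consists
of free cancellation and the rules $b^\epsilon a^\delta\ra a^\delta
b^\epsilon$ for $\epsilon,\delta\in\{\pm1\}$.

\begin{lemma}\label{lem:term}
\begin{enumerate}
\item For a terminating system, there is no infinite sequence of words in
which each arises from the previous one by a rewriting or by deleting the
first or last letter.
\item Let $Y_0,\dots,Y_n$ be sets with terminating relations. A {\em move}
on $Y_0\times\dots\times Y_n$ applies the relation in one coordinate, fixes
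the earlier coordinates, and changes the later ones arbitrarily. Then there
is no infinite sequence of moves.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), leaving the deleted letters in place shows that only finitely many
rewritings occur, and afterwards the length decreases. For (2), consider the
least coordinate in which the relation is applied infinitely often.
\end{proof}

In applications we cut a word into blocks at certain separating letters,
whose number never increases and so may be assumed constant. Rules pass
letters from one block to the next in a fixed direction, and the blocks are
ordered in that direction.

\subsection{Coset systems}

\begin{definition}
Fix a finite complete rewriting system for $G$ over $X$, a subgroup
$L\le G$, and a new symbol $\anc$. A {\em coset system} for $L$ is a finite
set of {\em anchored rules} $\anc u\ra\anc v$, with $u\neq\ew$ and $Lu=Lv$,
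satisfying two conditions. Together with the rules for $G$, they are
terminating on the words $\anc w$ with $w\in X^*$. Each right coset of $L$
contains the value of exactly one $w$ for which $\anc w$ is irreducible.
\end{definition}

For example, the rules $\anc x\ra\anc$ for $x\in X$ are a coset system for
$G$ itself. Coset systems are essentially the compatible systems of Gray and
Linton, and the next lemma is a case of their combination theorem~\cite{GL}.
We include the short proof.

\begin{lemma}\label{lem:hnn}
Let $G$ have a finite complete rewriting system. An HNN extension of $G$
with finitely many stable letters, all of whose associated subgroups have
coset systems, has a finite complete rewriting system.
\end{lemma}

\begin{proof}
For each stable letter or inverse stable letter $s$, let $L_s$ be the
associated subgroup with $sL_ss^{-1}\le G$. Add the rule $ss^{-1}\ra\ew$,
and the rule $su\ra[suv^{-1}s^{-1}]\,sv$ for each anchored rule
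$\anc u\ra\anc v$ of $L_s$. Cut words at the stable letters. Letters are
passed only to the left, so Lemma~\ref{lem:term} gives termination. The
irreducible words are the normal forms of the HNN extension.
\end{proof}

Give $G\times G$ the system consisting of the rules for $G$ over $X$, a copy
of them over an alphabet $X'$ for the second factor, and the rules
$x'x\ra xx'$ for $x\in X$ and $x'\in X'$.

\begin{lemma}\label{lem:graph}
If $L\le G$ has a coset system and $\xi:L\ra G$ is a homomorphism, then
$L_\xi:=\{(\ell,\xi(\ell))\mid\ell\in L\}\le G\times G$ has a coset system.
\end{lemma}

\begin{proof}
Replace each anchored rule $\anc u\ra\anc v$ by
$\anc u\ra\anc v\,[\xi(uv^{-1})^{-1}]'$. Erasing the letters of $X'$ shows
that only finitely many anchored rules and rules over $X$ can be applied in
a chain. After that, erasing the letters of $X$ shows that only finitely
many rules over $X'$ are applied, and the commutations terminate. The
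irreducible words are the $\anc w[g]'$ with $\anc w$ irreducible and
$g\in G$, and these represent each coset once.
\end{proof}

\section{Rewriting systems for machine groups}\label{sec:machine}

\subsection{Machines and their groups}

Let $W=\Z^2$. We write its operation multiplicatively, and its elements as
pairs $(n,l)$ when coordinates are needed.

\begin{definition}\label{def:machine}
A {\em machine} consists of the following data.
\begin{itemize}
\item[(M1)] A finite set $S$ of letters with a fixed-point-free involution
$s\mapsto s^{-1}$. For each $s$ there are a finite index subgroup $W_s\le W$
and an isomorphism $\phi_s:W_s\ra W_{s^{-1}}$, with
$\phi_{s^{-1}}=\phi_s^{-1}$. A subset $\Theta^+\subseteq S$, disjoint from
its inverse, is the set of {\em work letters}.
\item[(M2)] A finite set $Q$ of {\em states}, and a finite set of {\em
instructions} that is closed under inversion. An instruction with letter $s$
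is a bijection
\[
\{q\}\times dW_s\ra\{q'\}\times d'W_{s^{-1}},\qquad
(q,dy)\mapsto(q',d'\phi_s(y)),
\]
and its inverse has letter $s^{-1}$. Distinct instructions with the same
letter have disjoint domains.
\item[(M3)] For each state $q$, the set $S_q$ of letters of instructions
starting at $q$ contains at most one work letter. We denote it by
$\theta_q$, and call $q$ {\em terminal} if there is none.
\item[(M4)] A set of ordered pairs of terminal states, called {\em hubs}, no
two of which share a first entry or a second entry.
\end{itemize}
\end{definition}

Elements of $Q\times W$ are {\em configurations}. By (M2) each letter acts
on them as a partial bijection, written $(q,w)\cdot s$. The machine is {\em
mortal} if there is no infinite sequence of configurations with
$(q_{i+1},w_{i+1})=(q_i,w_i)\cdot\theta_{q_i}$ for all $i$.

Put $\Theta:=\Theta^+\cup(\Theta^+)^{-1}$ and
$P:=Q\cup\{(q,s)\mid q\in Q,\ s\in S_q\}$. Define
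\begin{align*}
M&:=\langle W,S\mid ys=s\phi_s(y)\ \ (s\in S,\ y\in W_s)\rangle,\\
K&:=\langle M,t\mid t\theta=\theta t\ \ (\theta\in\Theta)\rangle,\\
\hk&:=K*F(z_p\mid p\in P).
\end{align*}
These groups are torsion-free. For an instruction $\iota$ with letter $s$
taking $(q,w)$ to $(q',w')$, and for a hub $\eta=(h,h')$, put
\begin{equation}\label{eq:ell}
\ell_\iota:=z_q\,w\,s\,(w')^{-1}z_{q'}^{-1},\qquad
\ell_\eta:=z_h\,t\,z_{h'}^{-1}.
\end{equation}
The element $\ell_\iota$ does not depend on the choice of $(q,w)$, and
$\ell_{\iota^{-1}}=\ell_\iota^{-1}$. Let $\Lambda$ be the free group whose
basis consists of the hubs and one instruction from each inverse pair. Let
$L\le\hk$ be the image of $\Lambda$ under $\iota\mapsto\ell_\iota$,
$\eta\mapsto\ell_\eta$.

\begin{theorem}\label{thm:machine}
If the machine is mortal, then $\hk$ has a finite complete rewriting system
with a coset system for $L$. The map $\Lambda\ra L$ is an isomorphism, and
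the cosets $Lz_qw$, for $(q,w)\in Q\times W$, are distinct.
\end{theorem}

The idea is to take one step of the machine whenever a configuration stands
between $\anc$ and $t$. A letter travels from $t$ to $\anc$, where it is
absorbed, and its inverse is left behind $t$. Since the traveling letter is
a group element, it can be recalled from the right at the same time as it is
absorbed on the left. The rules are arranged so that such conflicts only
ever create work letters, and this is what forces termination.

\subsection{Proof of Theorem~\ref{thm:machine}}

\begin{proof}
For each $s\in S$ choose a transversal $D_s$ for $W_s$ in $W$ with
$1\in D_s$. Throughout, $\epsilon\in\{\pm1\}$.

\step{Step 1: A system for $K$.}

Let $Z$ consist of the four letters of the standard system for $W$ (the {\em
$W$-letters}), the letters $t^{\pm1}$, and a letter $\lt sj$ with value $sj$
for each $s\in S$ and $j\in D_{s^{-1}}$. Let $\cd$ consist of the standard
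rules for $W$ and
\begin{align*}
\lt sj\,x&\ra[\phi_s^{-1}(y)]\,\lt s{j'}
 &&\text{($x$ a $W$-letter, $jx=yj'$, $y\in W_{s^{-1}}$)},\\
\lt s1\lt{s^{-1}}j&\ra[j],\\
\lt\theta1\,t^\epsilon&\ra t^\epsilon\,\lt\theta1&&(\theta\in\Theta),\\
t^\epsilon t^{-\epsilon}&\ra\ew.
\end{align*}
The rules not involving $t$ terminate by Lemma~\ref{lem:term}, cutting at
the letters $\lt sj$. Their irreducible words are the normal forms of the
HNN extension $M$. Multiplying such a normal form on the right by
$\theta\in\Theta$ either appends $\lt\theta1$ or deletes a final
$\lt{\theta^{-1}}1$. Hence the normal forms that do not end in any
$\lt\theta1$ represent the left cosets of $\langle\Theta\rangle$ in $M$,
once each. Cutting at the letters $t^{\pm1}$, across which letters pass only
to the right, shows that $\cd$ terminates. Its irreducible words are the
normal forms of $K$ as an HNN extension of $M$. So $\cd$ is a finite
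complete rewriting system for $K$.

\step{Step 2: Adding colors.}

Call the elements of $P\cup\{\infty\}$ {\em colors}. Every letter will have
an initial color, a terminal color and a value in $K$. A {\em path} is a
word in which the terminal color of each letter is the initial color of the
next. The letters of $Z$ are loops at $\infty$. For $q\in Q$ and $s\in S_q$
add the following letters.
\begin{itemize}
\item Loops at $q$ forming the alphabet of a standard system for $W$, and
loops at $(q,s)$ forming that of a standard system for
$W_{s^{-1}}\cong\Z^2$. Normal forms in these letters are written
$[\,\cdot\,]_q$ and $[\,\cdot\,]_{q,s}$.
\item For $d\in D_s$, a letter $\tau_{q,s,d}$ from $q$ to $(q,s)$ with value
$ds$.
\item A letter $\upsilon_{q,s}$ from $(q,s)$ to $q$ with value $s^{-1}$.
\item {\em Exits}: a letter $e_q$ from $q$ to $\infty$ with value $1$, and
for $j\in D_{s^{-1}}$ a letter $e_{q,s,j}$ from $(q,s)$ to $\infty$ with
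value $j$.
\end{itemize}
When $q$ and $s$ are understood we write $\tau_d$, $\upsilon$, $e$ and $e_j$
for these letters. Add the following rules to $\cd$, for all $q\in Q$ and
$s\in S_q$.
\begin{itemize}
\item[(R1)] The standard rules for the loops at each color in $P$.
\item[(R2)] $e\,x\ra[x]_q\,e$ and $e_j\,x\ra[y]_{q,s}\,e_{j'}$, for
$W$-letters $x\in Z$, where $jx=yj'$ with $y\in W_{s^{-1}}$.
\item[(R3)] $x\,\tau_d\ra\tau_{d'}\,[\phi_s(y)]_{q,s}$ for loops $x$ at $q$,
where $xd=d'y$ with $y\in W_s$; and
$x\,\upsilon\ra\upsilon\,[\phi_s^{-1}(x)]_q$ for loops $x$ at $(q,s)$.
\item[(R4)] $\tau_d\,\upsilon\ra[d]_q$ and $\upsilon\,\tau_1\ra\ew$.
\item[(R5)] $e\,\lt sj\ra\tau_1\,e_j$ and
$e_1\,\lt{s^{-1}}j\ra\upsilon\,[j]_q\,e$.
\item[(R6)] $e_1\,t^\epsilon\ra\upsilon\,e\,t^\epsilon\lt s1$, if
$s\in\Theta\setminus\Theta^+$.
\item[(R7)] $e\,t^\epsilon\ra\tau_1\,e_1\,t^\epsilon\lt{s^{-1}}1$, if
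$s=\theta_q$.
\end{itemize}
The two sides of each rule are paths with the same end colors and the same
value. No left side ends with an exit.

{\em These rules terminate on paths.} After appending an exit if necessary,
it suffices to treat a path of the form $uxv$ with $x$ an exit and
$v\in Z^*$. The number of letters $t^{\pm1}$ never increases, so we may
assume that it is constant. The longest prefix of $v$ without $t^{\pm1}$
changes only by rewriting and by losing its first or last letter, so it is
eventually constant. From then on (R2) and (R5) are not used. Rules (R6) and
(R7) are used at most twice in all, since (R6) produces $e_q$ and (R7)
produces $e_{q,\theta_q,1}$, to which neither applies. After this $v$ is
subject only to $\cd$, and $u$ only to (R1), (R3) and (R4). Cut $u$ at the
letters $\tau_d$ and $\upsilon$ and apply Lemma~\ref{lem:term}.

{\em Irreducible paths with the same end colors and the same value are
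equal.} An irreducible path starting at $q\in Q$ contains no $\upsilon$, by
(R3) and (R4). So the irreducible paths from $q$ to $\infty$ are the
following, in which $v$ is irreducible for $\cd$ and does not begin with a
$W$-letter.
\begin{itemize}
\item[(I)] $[w]_q\,e\,v$. Here $v$ does not begin with any $\lt sj$ for
$s\in S_q$, nor with $t^{\pm1}$ unless $q$ is terminal.
\item[(II)] $\tau_d\,[y]_{q,s}\,e_j\,v$ with $s\in S_q$. If $j=1$, then $v$
does not begin with any $\lt{s^{-1}}{j'}$, nor with $t^{\pm1}$ when
$s\in\Theta\setminus\Theta^+$.
\end{itemize}
The value of (I) has normal form $[w]v$. In (II) put $w:=d\phi_s^{-1}(y)$,
which determines $d$ and $y$. The value then has normal form $[w]\lt sj v$,
with one exception: if $s=\theta_q$, $j=1$ and $v=t^\epsilon v'$, the normal
form is $[w]\,t^\epsilon\,[\theta_qv']$. To see this, note that $\theta_q$
commutes with $t$, so that left multiplication by $\theta_q$ permutes the
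elements of $K$ whose normal forms do not begin with $t^{-\epsilon}$. In
each of the three cases the normal form determines the path. The cases are
distinguished by the first letter of the normal form that is not a
$W$-letter, or by the absence of one. Thus the claim holds for paths from
$q$ to $\infty$.

An irreducible path from $(q,s)$ to $\infty$ has one of two forms. Either it
is $[y]_{q,s}e_jv$, and prefixing $\tau_1$ gives a path of type (II); or it
is $\upsilon u$, where $u$ is irreducible and does not begin with
$\tau_{q,s,1}$. Replacing these paths by $\tau_1[y]_{q,s}e_jv$ and $u$
respectively is injective and multiplies values by $s$ on the left, so the
claim holds for them too. Finally, write $e_{(q,s)}:=e_{q,s,1}$. If $u$ is
an irreducible path ending at $p\in P$, then $ue_p$ is irreducible with the
same value. This proves the claim in all cases.

\step{Step 3: A system for $\hk$.}

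For each $p\in P$ add a letter $\rho_p$ from $\infty$ to $p$ with value $1$,
and put $\rho_\infty:=\ew$. Add the rules
\begin{itemize}
\item[(R8)] $e_p\,\rho_p\ra\ew$, and $\rho_p\,x\ra[x]\,\rho_{p'}$ for each
letter $x$ from $p$ to a color $p'$. Here $[x]\in Z^*$ is the normal form of
the value of $x$.
\end{itemize}
Call the resulting system $\cg$ and its alphabet $X$. Cut paths at the
letters $\rho_p$. Their number never increases and letters pass across them
only to the left, so $\cg$ terminates on paths.

In an irreducible path a letter $\rho_p$ can occur only at the end. Suppose
that $u$ and $v\rho_p$ are irreducible with the same end colors and value,
and that $u$ contains no $\rho_p$. Step 2 then gives $v=ue_p$, contrary to
(R8). Hence irreducible paths are still determined by their end colors and
values.

Now let $\cg$ act on all words over $X$. A word factors into maximal paths,
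each rewriting takes place within one of them, and their number never
increases. So $\cg$ terminates. Every overlap of left sides is a path, so
$\cg$ is confluent.

Put $z_\infty:=1$. Send a letter from $p$ to $p'$ with value $g\in K$ to the
element $z_pgz_{p'}^{-1}$ of $\hk$. This defines a homomorphism to $\hk$
from the monoid presented by $\cg$. In that monoid the relations of $K$
hold, $e_p$ and $\rho_p$ are mutually inverse, and a letter $x$ from $p$ to
$p'$ equals $e_p[x]\rho_{p'}$. Hence $z_p\mapsto e_p$ defines an inverse
homomorphism, and $\cg$ is a finite complete rewriting system for $\hk$.
(Passing from paths to a free product in this way goes back to Pride and
Wang~\cite{PW}.) When we speak of the value of a path, we continue to mean
its value in $K$.

\step{Step 4: Anchored rules and their termination.}

Introduce the anchored rules
\begin{itemize}
\item[(A1)] $\anc\,\tau_{q,s,d}\ra\anc\,e_{q'}\,[d']\,\rho_{(q,s)}$,
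whenever $(q,d)\cdot s=(q',d')$;
\item[(A2)] $\anc\,e_h\,t\ra\anc\,e_{h'}$ and
$\anc\,e_{h'}\,t^{-1}\ra\anc\,e_h$, for each hub $(h,h')$.
\end{itemize}
For each such rule $\anc u\ra\anc v$, the element $uv^{-1}$ of $\hk$ is the
corresponding $\ell_\iota$ or $\ell_\eta^{\pm1}$ from~\eqref{eq:ell}.

Suppose that there is an infinite chain of rewritings starting at some
$\anc w$. Neither the number of maximal paths nor the number of letters
$t^{\pm1}$ can increase. After discarding the start of the chain we may
assume that both are constant. Then (A2) is not used. Since $\cg$
terminates, (A1) is used infinitely often.

Define the {\em front} of $\anc w$ to be the longest prefix of $w$ that is a
path and contains no $t^{\pm1}$. Say that the letters $\lt sj$ and
$\tau_{q,s,d}$ {\em carry} $s$, and that $\upsilon_{q,s}$ carries $s^{-1}$.
The {\em record} is the sequence of elements of $S$ carried by the letters
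of the front. Inspection of the rules shows that a rewriting in our chain
does one of the following to the record:
\begin{itemize}
\item[(a)] leaves it unchanged;
\item[(b)] deletes two adjacent, mutually inverse terms;
\item[(c)] deletes the last term, by moving it across a letter $t^{\pm1}$;
\item[(d)] deletes the first term, which happens exactly for (A1);
\item[(e)] appends a work letter, which happens exactly when (R6) or (R7) is
applied to an exit in the front.
\end{itemize}
So the number of terms that are not work letters never increases, and we may
assume that it is constant. If it were positive, the first such term would
never be deleted and nothing would be inserted before it, so (d) could occur
only finitely often. Hence we may assume that {\em throughout the chain the
record consists of work letters}. Since (d) occurs infinitely often, so
does (e).

Rules (R2), (R5), (R6) and (R7) replace one exit by another, and we regard
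the two as the same exit. Thus exits are created only by (A1). An exit that
is followed by $t^{\pm1}$ stays in that position until it is deleted, so it
takes part in at most two applications of (R6) and (R7). Therefore some step
of type (e) involves an exit created during the chain. Consider the first
step of type (e) that involves this exit.

The exit was created as $e_q$, for some state $q$, directly after $\anc$.
Suppose that it had since become $e_{q,s,j}$ by the first rule of (R5). Then
$s$ was a term of the record, and so a work letter. The second rule of (R5)
could not change the exit back, since it needs $s^{-1}$ in the record, and
(R6) does not apply to a work letter. Then no step of type (e) could involve
the exit, a contradiction. So the exit has been $e_q$ all along, and only
loops at $q$ have stood to its left. The step in question therefore applies
(R7) to a word beginning with
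\[
\anc\,u\,e_q\,t^\epsilon,
\]
where $u$ is a word in the loops at $q$, with value $w_0\in W$ say. Call
such a step {\em clean}, with configuration $(q,w_0)$.

After a clean step the front is $u\tau_1e_1$, with $s=\theta_q$. Only (R1)
and (R3) act on it until the next use of (A1). At that moment the front is
$\tau_du'e_1$, where $d\in w_0W_{\theta_q}$ and $u'$ has value
$\phi_{\theta_q}(d^{-1}w_0)$. Since (A1) applies, the configuration
$(q',w_1):=(q,w_0)\cdot\theta_q$ is defined. The new front
\[
e_{q'}\,[d']\,\rho_{(q,\theta_q)}\,u'\,e_{q,\theta_q,1}
\]
has value $w_1$ and empty record. A step of type (e) must occur before (A1)
can be used again, and until then the value of the front is unchanged. The
exit $e_{q,\theta_q,1}$ admits neither (R6) nor (R7). So this step applies
(R7) to $e_{q'}$, and it is clean with configuration $(q',w_1)$.

Repeating this argument gives an infinite run of the machine, contrary to
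mortality. Hence the anchored rules and $\cg$ together terminate.

\step{Step 5: Uniqueness of coset representatives.}

We rewrite pairs $(g,\anc w)$ with $g\in\Lambda$ and $w\in X^*$. Rules of
$\cg$ leave $g$ unchanged. An anchored rule multiplies $g$ on the right by
the instruction $\iota$, or the element $\eta^{\pm1}$, that it comes from.
This rewriting terminates by Step 4. We check that it is confluent. No
anchored left side is a prefix of another, and there are only two kinds of
overlap between an anchored left side and a left side of $\cg$.

The first is $\anc e_htt^{-1}$, together with its counterpart
$\anc e_{h'}t^{-1}t$. Applying (A2) twice has the same effect as canceling.

The second is $\anc\tau_d\upsilon$, where an instruction $\iota$ gives
$(q,d)\cdot s=(q',d')$. Rule (R4) gives $(g,\anc[d]_q)$. Rule (A1) gives
$(g\iota,\anc u)$, where $u$ is a path from $q'$ to $q$ with value
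$d's^{-1}$. By Steps 2 and 3, $u$ rewrites to the irreducible path
\[
\tau_{q',s^{-1},d''}\;[y]_{q',s^{-1}}\;e_{q',s^{-1},1}\;\rho_q
\]
with that value, where $d''\in d'W_{s^{-1}}$. Now (A1) applies with the
instruction $\iota^{-1}$ and gives $(g,\anc u')$, where $u'$ is a path from
$q$ to $q$. It represents the same element of $\hk$ as $\tau_d\upsilon$, so
its value is $d$ and it rewrites to $[d]_q$. This proves confluence.

Write $\sim$ for the equivalence relation on pairs generated by rewriting.
Let $\anc u\ra\anc v$ be an anchored rule coming from $g_0\in\Lambda$, and
suppose that $w=_{\hk}uv^{-1}w'$. Choose a word $w''$ with
$vw''=_{\hk}w'$. Then
\[
(g,\anc w)\sim(g,\anc uw'')\sim(gg_0,\anc vw'')\sim(gg_0,\anc w').
\]
By induction, if $g\in\Lambda$ has image $\ell\in L$ and
$w=_{\hk}\ell w'$, then $(1,\anc w)\sim(g,\anc w')$. When $\anc w$ and
$\anc w'$ are irreducible, confluence forces $w=w'$ and $g=1$. So (A1) and
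(A2) form a coset system for $L$. Taking $w=w'=\ew$ shows that
$\Lambda\ra L$ is injective. Finally, the words $\anc[w]_qe_q$ are distinct
and irreducible, and they represent the cosets $Lz_qw$.
\end{proof}

\section{Embeddings and complexity}\label{sec:embed}

\subsection{Programming the machines}

A {\em counter program} has finitely many registers with values in $\N$ and
finitely many lines, one of which is {\em halt}. Every other line names the
line to be executed next, and does one of the following: increments a
register; tests whether a register is positive, decrements it if so, and
branches on the result; {\em ticks}, which has no effect on the registers;
or {\em prints} a letter. The following lemma is a form of an observation of
Davis~\cite{Davis}.

\begin{lemma}\label{lem:prog}
Let $Y$ be a finite alphabet, and let $f:\N\ra\N$ and $\mu:\N\ra Y^*$ be
computable. There is a counter program with the following properties.
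\begin{enumerate}
\item It halts when started at any line with any register contents.
\item Started at its first line with $n$ in the first register and $0$ in
the others, it ticks $f(n)$ times, prints $\mu(n)$, and halts with $0$ in
all registers.
\end{enumerate}
\end{lemma}

\begin{proof}
Primitive recursive functions are computed by programs made of nested
bounded loops~\cite{MR}. Translate such a program into a counter program,
giving each loop a private counter. By induction on the nesting, the result
halts from any line with any register contents. We may arrange that, when
started at its first line, it initializes its working registers and
preserves its input registers.

Fix an algorithm computing $f$ and $\mu$. The statement that it finishes on
input $n$ within $m$ steps is primitive recursive in $(n,m)$, and so are its
outputs within $m$ steps. Our program repeatedly increments a register $m$
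and tests this statement, until it holds. It then performs the ticks and the
printing by bounded loops, clears all registers, and halts. This gives (2).
From an arbitrary start the current subroutine finishes. After that the
program is either in its final phase, which halts, or at the start of a
correct search for the current values of $n$ and $m$, which succeeds. This
gives (1).
\end{proof}

\begin{proposition}\label{prop:action}
Let $F$ be the free group on a finite set $Y$, acting computably on $\N$ on
the right, and let $\mu:\N\times Y\ra F$ be computable. Then there exist
\begin{itemize}
\item a torsion-free group $\hk\ge F$ with a finite complete rewriting
system,
\item a subgroup $L\le\hk$ with a coset system, and a homomorphism
$\xi:L\ra F$,
\item elements $g_n\in\hk$, for $n\in\N$, lying in distinct right cosets of
$L$,
\end{itemize}
such that for all $n\in\N$ and $x\in Y$,
\[
g_n\,x\,g_{nx}^{-1}\in L\qquad\text{and}\qquad
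\xi(g_n\,x\,g_{nx}^{-1})=\mu(n,x).
\]
\end{proposition}

\begin{proof}
Put $c(n):=(3^n-1)/2$. For each $x\in Y$, Lemma~\ref{lem:prog} gives two
programs. On input $n$, the program $\Pi_x$ ticks $c(nx)$ times and prints a
word for $\mu(n,x)$. The program $\Pi_x'$ ticks $c(nx^{-1})$ times and
prints nothing.

\step{Step 1: The machine.}

As in~\cite{Minsky,Conway}, we encode registers by exponents of primes.
Assign distinct odd primes to the registers of a program, with $3$ for the
first. An element $(n,l)\in W$ encodes the register contents given by the
exponents of these primes in $2n+1$. This integer is never zero, so every
element of $W$ encodes finite contents.

Take a state for each line of each program. Give each such state $q$, other
than the halting states, a work letter $\theta=\theta_q$ of its own. Below,
$q'$ is the next line and $p$ is the prime of the register concerned.
\begin{itemize}
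\item For an increment, let $W_\theta=W$ and $\phi_\theta(n,l)=(pn,l)$. Use
the instruction $(q,(n,l))\mapsto(q',(pn+\frac{p-1}2,l))$, which multiplies
$2n+1$ by $p$.
\item For a test, let $W_\theta=p\Z\times\Z$ and $\phi_\theta(pn,l)=(n,l)$.
Use the instructions $(q,(pn+j,l))\mapsto(q_j,(n,l))$ for $0\le j<p$.

The register is positive exactly when $j=\frac{p-1}2$, and in that case the
instruction decrements it. For this $j$, let $q_j$ be the next line of the
positive branch. For every other $j$, let $q_j$ be a new state with a work
letter of its own. It has $\phi_{\theta_{q_j}}(n,l)=(pn,l)$ and the
instruction $(q_j,(n,l))\mapsto(q',(pn+j,l))$, where $q'$ is the next line
of the zero branch.
\item For a tick or a print, let $\phi_\theta$ be the identity of $W$, and
use the instruction $(q,w)\mapsto(q',w)$.
\end{itemize}
Next add a {\em twin} $\bar q$ of each of these states. The twins have the
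same work letters and the same instructions, except that a tick becomes
\[
(\bar q,(n,l))\mapsto(\bar q',(n,l-1)).
\]
For each halting state $h$, let $(h,\bar h)$ be a hub.

Finally add a state $q_0$ and, for each $x\in Y$, three letters
$\alpha_x,\beta_x,\gamma_x$ lying outside $\Theta$. Let $i_x$ and $i_x'$ be
the first lines of $\Pi_x$ and $\Pi_x'$. The instructions with these letters
are
\begin{align*}
(q_0,w)\cdot\alpha_x&=(i_x,w),\\
(\bar i_x,(n,l))\cdot\beta_x&=(\bar i'_x,(l,n)),\\
(i'_x,w)\cdot\gamma_x&=(q_0,w).
\end{align*}
So $\phi_{\alpha_x}$ and $\phi_{\gamma_x}$ are the identity of $W$, and
$\phi_{\beta_x}$ exchanges the coordinates. Add the inverses of all letters
and instructions.

Instructions with the same letter have disjoint domains and disjoint images,
so (M1)--(M4) hold. The machine is mortal by Lemma~\ref{lem:prog}(1). Let
$\hk$ and $L$ be as in Theorem~\ref{thm:machine}. Since $L$ is free on the
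elements~\eqref{eq:ell}, we can define $\xi:L\ra F$ on them. Send each
(untwinned) instruction that prints a letter to that letter, and its inverse
to the inverse letter. Send all other instructions, and all hubs, to $1$.

\step{Step 2: The action of $F$.}

Consider one of the programs, with first line $i$ and halting line $h$.
Suppose that on input $n$ it ticks $m$ times and prints $v$. Some product
$\omega$ of work letters takes the configuration $(i,(c(n),0))$ to
$(h,(0,0))$. The same product takes $(\bar i,(c(n),m))$ to
$(\bar h,(0,0))$. By~\eqref{eq:ell},
\[
z_i\,(c(n),0)\,\omega=\ell\,z_h\qquad\text{and}\qquad
z_{\bar i}\,(c(n),m)\,\omega=\bar\ell\,z_{\bar h},
\]
where $\ell,\bar\ell\in L$, $\xi(\ell)=v$ and $\xi(\bar\ell)=1$. Since
$t=\omega t\omega^{-1}$, we obtain
\begin{equation}\label{eq:t}
z_i\,(c(n),0)\,t=\ell\,\ell_{(h,\bar h)}\,\bar\ell^{-1}\cdot
z_{\bar i}\,(c(n),m).
\end{equation}

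Put $\tilde x:=\alpha_x\,t\,\beta_x\,t^{-1}\gamma_x$. Killing $W$, $\Theta$
and $t$ maps $K$ onto the free group on the letters
$\alpha_x,\beta_x,\gamma_x$. This shows that the elements $\tilde x$ freely
generate a subgroup of $K$, and we identify it with $F$ by
$x\mapsto\tilde x$.

Put $g_n:=z_{q_0}(c(n),0)$. The cosets $Lg_n$ are distinct by
Theorem~\ref{thm:machine}. Identify each coset $Lz_qw$ with the
configuration $(q,w)$. By~\eqref{eq:ell} and~\eqref{eq:t}, right
multiplication by the five factors of $\tilde x$ acts as follows:
\begin{align*}
(q_0,(c(n),0))&\mapsto(i_x,(c(n),0))\mapsto(\bar i_x,(c(n),c(nx)))\\
&\mapsto(\bar i'_x,(c(nx),c(n)))\mapsto(i'_x,(c(nx),0))
\mapsto(q_0,(c(nx),0)).
\end{align*}
The fourth arrow is the inverse of~\eqref{eq:t} for $\Pi_x'$, which ticks
$c(n)$ times on input $nx$. Hence $g_n\tilde xg_{nx}^{-1}$ is the product of
the five elements of $L$ produced along the way. The second has image
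$\mu(n,x)$ under $\xi$, and the others have image $1$.
\end{proof}

\subsection{The embedding theorem}

For an isomorphism $\varphi:A\ra B$ between subgroups of $F$, write
\[
F*_\varphi:=\langle F,k\mid k^{-1}ak=\varphi(a)\ \ (a\in A)\rangle .
\]
The use of the graph of a homomorphism in the next proof is borrowed from
Higman~\cite{Higman}.

\begin{theorem}\label{thm:main}
Let $F$ be a finitely generated free group, and let $\varphi:A\ra B$ be a
computable isomorphism between recursive subgroups of $F$. Then the HNN
extension $F*_\varphi$ embeds in a torsion-free group with a finite complete
rewriting system.
\end{theorem}

\begin{proof}
Since $A$ and $B$ are recursive, we can compute the shortlex least
representative of any right coset of either. Use these representatives to
identify the disjoint union of $A\backslash F$ and $B\backslash F$ with a
decidable subset of $\N$. Let $F$ fix all other elements of $\N$. This gives
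a computable action.

Suppose that $n$ is the coset $Ar$ and $nx$ is the coset $Ar'$, where $r$
and $r'$ are the chosen representatives. Put
$\mu(n,x):=\varphi(rx(r')^{-1})$. For cosets of $B$ use $\varphi^{-1}$ in
the same way; it is computable by search. For all other $n$ put
$\mu(n,x):=1$.

Apply Proposition~\ref{prop:action}, and write $g_A$ and $g_B$ for the
elements $g_n$ attached to the cosets $A$ and $B$. Multiplying the
identities of the proposition along a word for $f\in F$, we find:
\begin{itemize}
\item[(i)] $g_Afg_A^{-1}\in L$ if and only if $f\in A$, and then its image
under $\xi$ is $\varphi(f)$;
\item[(ii)] $g_Bfg_B^{-1}\in L$ if and only if $f\in B$, and then its image
under $\xi$ is $\varphi^{-1}(f)$;
\item[(iii)] neither $g_Afg_B^{-1}$ nor $g_Bfg_A^{-1}$ lies in $L$.
\end{itemize}

Let $\Gamma$ be the HNN extension of $\hk\times\hk$ with stable letters $s$
and $\sigma$, where
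\[
s^{-1}(\ell,1)s=(\ell,\xi(\ell))\quad(\ell\in L),\qquad
\sigma^{-1}(g,g')\sigma=(g',g)\quad(g,g'\in\hk).
\]
This group is torsion-free. The associated subgroups are $L\times1$, $L_\xi$
and the whole of $\hk\times\hk$. All three have coset systems, the first two
by Lemma~\ref{lem:graph}. So $\Gamma$ has a finite complete rewriting system
by Lemma~\ref{lem:hnn}.

Identify $\hk$ with $\hk\times1$, and put
\[
s_A:=g_A^{-1}sg_A,\qquad s_B:=g_B^{-1}sg_B,\qquad
\tilde k:=s_A\,\sigma\,s_B^{-1}.
\]
For $a\in A$, statements (i) and (ii) give
\[
s_A^{-1}(a,1)s_A=(a,\varphi(a))\qquad\text{and}\qquad
s_B^{-1}(\varphi(a),1)s_B=(\varphi(a),a).
\]
Hence $\tilde k^{-1}a\tilde k=\varphi(a)$. So the inclusion of $F$ extends
to a homomorphism $F*_\varphi\ra\Gamma$ with $k\mapsto\tilde k$.

To see that it is injective, take a reduced expression
$f_0k^{\epsilon_1}f_1\cdots k^{\epsilon_n}f_n$ in $F*_\varphi$ with
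$n\ge1$. Each $\tilde k^{\pm1}$ contributes the stable letters
$s,\sigma^{\pm1},s^{-1}$, in that order. So a pinch in the image can occur
only between consecutive factors $\tilde k^{\pm1}$. There the image reads
$s^{-1}(gf_i(g')^{-1})s$ with $g,g'\in\{g_A,g_B\}$, and this is a pinch only
if $gf_i(g')^{-1}\in L$.

For $k^{-1}f_ik$ we have $g=g'=g_A$ and $f_i\notin A$. For $kf_ik^{-1}$ we
have $g=g'=g_B$ and $f_i\notin B$. In the other two cases $g\ne g'$. By
(i)--(iii) there is no pinch, so the image is nontrivial by Britton's lemma.
\end{proof}

Call a countable graph of free groups {\em effective} if its underlying
graph and the bases of its vertex groups are computably given, membership in
the images of the edge groups is uniformly decidable, and the isomorphisms
between the two images of each edge group are uniformly computable.

\begin{corollary}\label{cor:graphs}
The fundamental group of an effective graph of free groups embeds in a group
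with a finite complete rewriting system.
\end{corollary}

\begin{proof}
Let $E$ be the free product of the vertex groups, and let
$\varphi_i:A_i\ra B_i$ be the edge isomorphisms. The fundamental group is a
free factor of the multiple HNN extension $G_1$ of $E$ that has a stable
letter $s_i$ for each $\varphi_i$.

Put $E':=E*F(u_i,v_i)$, with a pair of new generators for each $i$. Let $A$
be generated by the subgroups $u_iA_iu_i^{-1}$, and $B$ by the subgroups
$v_iB_iv_i^{-1}$. Each is the free product of these subgroups, and
$u_iau_i^{-1}\mapsto v_i\varphi_i(a)v_i^{-1}$ defines an isomorphism
$\varphi:A\ra B$. By the normal form for free products, $A$ and $B$ have
decidable membership and $\varphi$ is computable. Setting
$s_i=u_i^{-1}kv_i$ shows that $E'*_\varphi\cong G_1*F(k,u_i)$.

Finally, send the basis of $E'$ computably to a decidable set of distinct
elements $y^{-n}xy^n$ in $F(x,y)$. This makes $A$ and $B$ recursive
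subgroups of $F(x,y)$. By Britton's lemma $E'*_\varphi$ embeds in
$F(x,y)*_\varphi$, and Theorem~\ref{thm:main} applies.
\end{proof}

\subsection{The word problem}

In a double $F*_AF$ we write $w'$ for the copy of $w\in F$ in the second
factor. Then $w=w'$ if and only if $w\in A$.

\begin{corollary}\label{cor:double}
Let $G=F/N$ with $F$ free of finite rank. Then $G$ has solvable word problem
if and only if $F*_NF$ embeds in a group with a finite complete rewriting
system.
\end{corollary}

\begin{proof}
If $G$ has solvable word problem, then $N$ is recursive and
Corollary~\ref{cor:graphs} applies. Conversely, such an embedding solves the
word problem of the finitely generated group $F*_NF$. We can then decide
whether $w\in N$ by testing whether $w=w'$.
\end{proof}

\begin{corollary}\label{cor:hard}
Every decidable language reduces in linear time to the word problem of a
group with a finite complete rewriting system. No computable function bounds
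the Dehn functions of all such groups, and no finitely generated group with
solvable word problem contains all of them.
\end{corollary}

\begin{proof}
Let $\mathcal L\subseteq Y^*$ be decidable, and let $F$ be the free group on
$Y$ and one more letter $u$. The elements $wuw^{-1}$, for $w\in F(Y)$, are a
free basis for the normal closure of $u$, and we can rewrite elements of
that subgroup in this basis effectively. Hence
\[
A:=\langle wuw^{-1}\mid w\in\mathcal L\rangle
\]
is recursive, and for $w\in Y^*$ it contains $wuw^{-1}$ exactly when
$w\in\mathcal L$. By Corollary~\ref{cor:graphs}, $F*_AF$ embeds in a group
$\Gamma$ with a finite complete rewriting system. Then $w\in\mathcal L$ if
and only if $(wuw^{-1})^{-1}(wuw^{-1})'$ is trivial in $\Gamma$.
Substituting a fixed word for each generator gives a linear time reduction.

Let $f$ be a nondecreasing computable function. Suppose that the Dehn
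function of $\Gamma$ is at most $Cf(Cn+C)+Cn+C$ for some constant $C$. A
search through van Kampen diagrams then decides $\mathcal L$ in time
$O(T(n))$, for a computable function $T$ that depends only on $f$. Likewise,
suppose that $\Gamma$ embeds in a fixed finitely generated group with
solvable word problem. Then $\mathcal L$ is decidable in time $O(T(n))$ for
a computable $T$ that depends only on that group. For each computable $T$,
diagonalization gives a decidable language that cannot be decided in time
$O(T(n))$. This proves the last two statements.
\end{proof}

The groups of Corollary~\ref{cor:hard} are autostackable by~\cite{BHH}, and
they are torsion-free and of type $FP_\infty$.

\begin{remark}\label{rem:open}{\em
Higman's proof of his embedding theorem first embeds the double $F*_NF$ in a
finitely presented group, and then passes from the double to $G=F/N$ by the
rope trick. Corollary~\ref{cor:double} carries out the first part for finite
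complete rewriting systems. The second part places $G$ itself in a vertex
group of an HNN extension, so Lemma~\ref{lem:hnn} does not apply to it; its
finiteness properties are studied by Fournier-Facio and
Zaremsky~\cite{FFZ}. An embedding of every finitely generated group with
solvable word problem in a group of type $F_\infty$ has recently been
announced~\cite{OAI}. We do not know whether the larger group can always be
chosen to have a finite complete rewriting system.
}\end{remark}

\end{document}
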